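\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FK}{\mathcal{FK}_{d-1}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Drift beyond the forward-Kato class]{Brownian Motion with Time-Dependent Drift beyond the Forward-Kato Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

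\begin{abstract}
We study the equation $dX_t=dW_t+b(t,X_t)dt$ in $\R^d$, $d\ge2$. Jin proved that it is weakly well-posed if $|b|$ lies in the forward-Kato class $\FK^\alpha$ with $\alpha<1/2$. We replace this assumption by a small parabolic form-bound, which also covers small Morrey drifts and weakly form-bounded drifts. From every starting point we obtain a weak solution, unique in law under a pathwise integrability condition. This condition is automatic for Jin's drifts and for their sums with several kinds of critical drift. In general it cannot be dropped: uniqueness in law fails for some arbitrarily small drifts in $C_tL^d_x$. We deduce that uniqueness among all weak solutions holds in $\FK^\alpha$ exactly for $\alpha<1/2$, for small drifts in the Morrey class $E_\beta$ exactly for $\beta\ge d+1$, and in the critical class $L^q_tL^p_x$ exactly for $q<\infty$.
\end{abstract}

\maketitle

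\section{Introduction}

We are interested in weak solutions of
\begin{equation}\label{sde}
\begin{cases}dX_t=dW_t+b(t,X_t)dt,& t\ge s,\\ X_s=x,\end{cases}
\end{equation}
where $W$ is a Brownian motion in $\R^d$, $d\ge2$, and $b:[0,\infty)\times\R^d\to\R^d$ is Borel. It is part of the definition of a solution that
\begin{equation}\label{int}
\int_s^t|b(u,X_u)|du<\infty\quad\text{a.s. for all }t\ge s .
\end{equation}
We call \eqref{sde} \emph{well-posed} if, for every starting point $(s,x)$, a weak solution exists and all weak solutions have the same law. Nothing beyond \eqref{int} is required of the solutions here.

Bass and Chen \cite{BC} proved well-posedness for time-independent drifts of Kato class. Jin \cite[Theorem 6.1]{Jin} extended their result, for $d\ge3$, to $|b|\in\FK^\alpha$ with $\alpha<1/2$. Here $V\in\FK^\alpha$ means that
\[
N_h^{\alpha,+}(V):=\sup_{s,x}\int_0^h\int_{\R^d}t^{-\frac{d+1}2}e^{-\alpha|y|^2/t}\,|V(s+t,x+y)|\,dydt\to0\quad\text{as }h\to0 .
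\]

Later work has reached scaling-critical drifts. Kinzebulatov and Sem\"enov \cite{KS} treated time-independent weakly form-bounded drifts. Kinzebulatov and Madou \cite{KM} treated time-dependent form-bounded drifts, and R\"ockner and Zhao \cite{RZ} the critical Lebesgue classes. Kinzebulatov \cite{Ki} allowed drifts that are small in a parabolic Morrey class $E_\beta$ with any $\beta>1$; see also \cite{KY} and Krylov's book \cite{Kr}. The Morrey classes do not contain Jin's class, whose members need not be locally in any $L^\beta$, $\beta>1$. A time-dependent version of weak form-boundedness was suggested in \cite{Ki}, but in \cite{KY} that theory is still confined to time-independent drifts. Moreover, uniqueness in these works is as a rule \emph{conditional}: it holds among limits of approximations, or among solutions satisfying an occupation-time estimate. Unconditional results for Morrey drifts of higher integrability can be found in \cite{Kr}.

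We now describe our assumption. For Borel $V\ge0$ on $\R^{1+d}$ and $\lambda>0$, let $\delta_\lambda(V)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{form}
\int V|\varphi|^2\,dtdx\le\delta_\lambda(V)\int(\lambda+|\omega|+|\xi|^2)^{1/2}|\hat\varphi(\omega,\xi)|^2\,d\omega d\xi
\end{equation}
for all Schwartz functions $\varphi$, where $\hat\varphi$ is the unitary Fourier transform. With $p_t$ the Brownian transition density, put
\[
\delta(V):=\lim_{\lambda\to\infty}\delta_\lambda(V),\qquad
\kappa(V):=\lim_{\lambda\to\infty}\sup_{s,x}\int_0^\infty\!\!\int_{\R^d} e^{-\lambda t}|\nabla p_t(y)|V(s+t,x+y)\,dydt .
\]
We assume that $\delta(|b|)$ is smaller than a constant depending only on $d$. This covers $\FK^\alpha$ for \emph{every} $\alpha>0$, small Morrey drifts, drifts with a small form-bound or weak form-bound, and their sums. Under this assumption we prove that \eqref{sde} has a weak solution from every point. It is unique in law among solutions satisfying \eqref{int} with $|b|$ replaced by $|b|w$, for an explicit weight $w$ (Theorem \ref{thmA}).

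We then show that \eqref{sde} is well-posed, with no condition on the solutions, if $\kappa(|b|)<1$. The same is true if $b$ is the sum of one of Jin's drifts and a drift that is small in $E_{d+1}$ or belongs to $L^q_tL^p_x$ with $d/p+2/q=1$, $q<\infty$ (Theorem \ref{thmB} and Corollary \ref{corB}). Each of these statements contains Jin's theorem. Without the forward-Kato summand, the last two are close to results in \cite{Kr}.

One would like to have well-posedness whenever $\delta(|b|)$ is small. We show that this is false. For each $\beta<d+1$ there are drifts, arbitrarily small in $C_tL^d_x$, in $E_\beta$ and in $\FK^{1/2}$ at once, for which uniqueness in law fails (Theorem \ref{thmC}). So the uniqueness statements of \cite{KM,RZ,Ki} cannot be made unconditional, and the three thresholds $\alpha<1/2$, $\beta\ge d+1$ and $q<\infty$ are exact (Corollary \ref{corC}). We do not determine the best smallness constants, and we leave open the question of existence for small drifts in $E_1$.

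The closest non-uniqueness result that we know is due to L\"u and R\"ockner \cite{LR}. Their drifts are divergence-free but supercritical, and lie in $C_tL^p_x$ with $p<d$. Luo and Zhao \cite{LZ} found a drift in $L^\infty_tL^d_x$ without a strong solution, but in their example the law is unique. The idea of removing a defect step by step comes from convex integration, as in \cite{MS,LR}. We carry it out on paths and at the critical scale.

Section 2 collects basic facts. Section 3 gives examples of drifts satisfying \eqref{form}, and Section 4 the resolvent estimates. The three main theorems are proved in Sections 5, 6 and 7.

Functions are extended by $0$ to negative times, $\|f\|_\infty$ is the pointwise supremum, and $0\cdot\infty=0$. We write $L^{p,q}:=L^q(\R;L^p(\R^d))$, $Q_r(s,x):=(s-r^2,s+r^2)\times B(x,r)$ and
\[
\|f\|_{E_\beta}:=\sup_{z\in\R^{1+d},\,r>0}r\Big(\frac1{|Q_r|}\int_{Q_r(z)}|f|^\beta\Big)^{1/\beta}.
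\]
This norm increases with $\beta$.

\section{Preliminaries}

For a process $X$ we put $Z_t:=(t,X_t)$. If $X$ is a solution and $\sigma$ is a stopping time, then on $\{\sigma<\infty\}$ almost every conditional law of $(X_t)_{t\ge\sigma}$ given $\CF_\sigma$ is the law of a solution starting from $Z_\sigma$. This holds because $W_{\sigma+\cdot}-W_\sigma$ is a Brownian motion for the shifted filtration; compare \cite[Theorem 6.1.3]{SV} and \cite[Lemma 5.13]{Jin}.

For $\lambda,c>0$ we use three operators of the form
\[
f\mapsto\int_0^\infty\int_{\R^d}e^{-\lambda t}k(t,y)f(s+t,x+y)\,dydt .
\]
They are $R^\lambda$, $K^\lambda$ and $H^{\lambda,c}$, with $k=p_t(y)$, $k=|\nabla p_t(y)|$ and $k=(\pi t)^{-1/2}p_{ct}(y)$, respectively. Superscripts are omitted when they are clear, and we abbreviate $K_Vg:=K(Vg)$ and $H_Vg:=H(Vg)$. For $c>1$ we have $K^\lambda\le C_cH^{\lambda,c}$ on nonnegative functions.

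The symbol $\nabla Rf$ denotes the integral with $k=-\nabla p_t(y)$ where $K|f|<\infty$, and $0$ elsewhere. For bounded $f$ it is the gradient of $Rf$.

\begin{lemma}\label{ito}
Let $X$ be a solution starting from $z=(s,x)$, let $\tau\in[s,\infty]$ be a stopping time, and put $\nu(f):=\E\int_s^\tau e^{-\lambda(t-s)}f(Z_t)dt$. Suppose that $\nu(|b|)<\infty$. Then for bounded Borel $f$,
\begin{equation}\label{id}
\nu(f)=Rf(z)-\E\big[e^{-\lambda(\tau-s)}Rf(Z_\tau);\tau<\infty\big]+\nu(b\cdot\nabla Rf),
\end{equation}
and for all Borel $f\ge0$,
\begin{equation}\label{ineq}
\nu(f)\le Rf(z)+\nu(|b|Kf).
\end{equation}
\end{lemma}
\begin{proof}
If $f$ is smooth and bounded with all its derivatives, \eqref{id} is It\^o's formula for $e^{-\lambda t}Rf$. Both $R$ and $\nabla R$ preserve bounded pointwise convergence, so the monotone class theorem gives \eqref{id} in general. Applying it to $f\wedge n$ yields \eqref{ineq}.
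\end{proof}

\begin{lemma}\label{kac}
Let $H=H^{\lambda,c}$, $f\ge0$ and $P\ge1$. Then
\[
(Hf)^2\le2H(fHf),\qquad \Big(\sum_{j\ge0}H_f^j1\Big)^P\le\sum_{j\ge0}P^jH_f^j1 .
\]
The same holds for the adjoint $H^*$.
\end{lemma}
\begin{proof}
Let $T$ be a subordinator with Laplace exponent $\sqrt{\cdot}$, independent of $W$. Its potential measure is $(\pi t)^{-1/2}dt$. Let $\zeta_u=z+(T_u,W_{cT_u})$, killed when $T_u$ exceeds an independent exponential time of rate $\lambda$. This is a killed L\'evy process with potential operator $H$. For $A=\int f(\zeta_u)du$, the Markov property gives Kac's moment formula $\E A^j=j!\,H_f^j1(z)$; see \cite{FP}. The two assertions now read $(\E A)^2\le\E A^2$ and $(\E e^A)^P\le\E e^{PA}$. For $H^*$, reflect the increments of $\zeta$.
\end{proof}

\section{Parabolic Weak Form-Boundedness}

The quantity $\delta_\lambda(V)$ decreases in $\lambda$, and is monotone and subadditive in $V$. Clearly $\delta(V)=0$ for bounded $V$. Part (b) below says that a one-sided Kato bound implies the symmetric condition \eqref{form}. Elliptic results of this kind are in \cite{MV}.

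\begin{proposition}\label{formprop}
Let $H=H^{\lambda,c}$. With $C=C(d,c)$:
\begin{enumerate}
\item[(a)] the norm of $H_V$ on $L^2(V\,dtdx)$ is at most $C\delta_\lambda(V)$;
\item[(b)] $\delta_\lambda(V)\le C\|HV\|_\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
By monotone convergence we may assume that $V$ is bounded with compact support. Put $\Lambda=\lambda+|\omega|+|\xi|^2$. By duality, $\delta_\lambda(V)$ is the least constant $\delta$ such that
\begin{equation}\label{dual}
\int\Lambda^{-1/2}|\widehat{Vg}|^2\le\delta\int Vg^2\quad\text{for all bounded real }g .
\end{equation}
The operator $H$ has the symbol $(\lambda-i\omega+c|\xi|^2/2)^{-1/2}$. Its argument lies in $[-\pi/4,\pi/4]$, so both its modulus and its real part are comparable to $\Lambda^{-1/2}$. Part (a) follows from \eqref{dual} and the Cauchy--Schwarz inequality.

For (b), let $M=\|HV\|_\infty$ and let $g\ge0$ be bounded. Lemma \ref{kac} gives
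\[
\int V\,(H^*(Vg))^2\le2\int (HV)\,Vg\,H^*(Vg)\le2M\|g\|_{L^2(V)}\|H^*(Vg)\|_{L^2(V)} .
\]
Thus $\|H^*(Vg)\|_{L^2(V)}\le2M\|g\|_{L^2(V)}$. Since the kernel is positive, this holds for all real bounded $g$. Therefore
\[
\int\Lambda^{-1/2}|\widehat{Vg}|^2\le C\int Vg\,H^*(Vg)\le2CM\int Vg^2 .\qedhere
\]
\end{proof}

\begin{example}\label{exkato}
Let $V\in\FK^\alpha$ with any $\alpha>0$, and put $c=1/(2\alpha)$. For $t>u$ we have $t^{-1/2}p_{ct}\le(t-u)^{-1/2}p_{cu}*p_{c(t-u)}$. Cutting time into intervals of length $h$, we obtain
\[
\|H^{\lambda,c}V\|_\infty\le C(1-e^{-\lambda h})^{-1}N_h^{\alpha,+}(V).
\]
Hence $\delta(V)=0$. If $\alpha<1/2$, then $c>1$, and so $\kappa(V)=0$ as well.
\end{example}

\begin{example}\label{exmorrey}
For $\beta>1$, \cite[Proposition 1]{Ki} gives
$\|V^{1/2}(\partial_t-\triangle)^{-1/4}\|^2_{L^2\to L^2}\le C_\beta\|V\|_{E_\beta}$. Hence $\delta_\lambda(V)\le C_\beta\|V\|_{E_\beta}$. If $d/p+2/q=1$, H\"older's inequality gives $\|V\|_{E_2}\le C\|V\|_{L^{p,q}}$. For $q<\infty$, the $L^{p,q}$-norm of $V\one_{\{V>n\}}$ tends to $0$, so $\delta(V)=0$.
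\end{example}

\begin{example}
Suppose that $\int V(t,\cdot)\phi^2dx\le a\|(\lambda-\triangle)^{1/4}\phi\|_2^2$ for a.e.\ $t$ and all Schwartz functions $\phi$ on $\R^d$. For time-independent $V$ this is the weak form-boundedness of \cite{KS}. Integration in $t$ gives $\delta_\lambda(V)\le a$.

Suppose instead that $V(t,\cdot)^2\le-a\triangle+g(t)$ in the sense of forms, with $0\le g\in L^1(\R)$, as in \cite{KM}. The square root is operator monotone, so $V(t,\cdot)\le\sqrt{a}\,(-\triangle)^{1/2}+\sqrt{g(t)}$. Since $\sqrt g\in L^{\infty,2}$, we get $\delta(V)\le\sqrt a$.
\end{example}

\section{Some Estimates for the Resolvent of Brownian Motion}

In this section constants depend only on $d$. The scaling $V\mapsto\lambda^{-1/2}V(t/\lambda,x/\sqrt\lambda)$ reduces every statement to the case $\lambda=1$.

\begin{lemma}\label{growth}
\textup{(a)} If $r\le\lambda^{-1/2}$, then $\int_{Q_r(z)}V\le Cr^{d+1}\min\{\delta_\lambda(V),\|K^\lambda V\|_\infty\}$.

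\textup{(b)} If $f\ge0$ and $\int_{Q_r(z)}f\le Mr^{d+1/2}$ for all $z$ and $r\le1$, then $R^1f\le CM$.
\end{lemma}
\begin{proof}
(a) Test \eqref{form} with a rescaled bump function equal to $1$ on $Q_r(z)$. For the second bound, Fubini's theorem gives $\int_{Q_{2r}(z)}K^\lambda V\ge C^{-1}r\int_{Q_r(z)}V$.

(b) The kernel of $R^1$ is at most $C2^{kd}$ on $Q_{2^{-k}}(0)\setminus Q_{2^{-k-1}}(0)$, $k\ge0$. Outside $Q_1(0)$ it is at most $Ce^{-(t+|y|)/2}$. Sum over $k$ and over a cover by unit cylinders.
\end{proof}

The weight announced in the introduction is
\begin{equation}\label{weight}
w_\lambda:=\sum_{j\ge0}(2K^\lambda_V)^j1,\qquad\text{so that}\qquad w_\lambda=1+2K^\lambda(Vw_\lambda).
\end{equation}
It takes values in $[1,\infty]$ and decreases in $\lambda$. It is an analogue of the Feynman--Kac gauge; compare \cite{FNV}.

\begin{proposition}\label{gauge}
For each $P\ge2d+2$ there is $\delta_*(P)>0$, depending only on $d$ and $P$, with the following property. If $\delta_\lambda(V)\le\delta_*(P)$, then $(1+V)w_\lambda^P$ is locally integrable and
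\[
\|R^\lambda(Vw_\lambda)\|_\infty\le C\delta_\lambda(V)\lambda^{-1/2}.
\]
\end{proposition}
\begin{proof}
Let $\lambda=1$, $\delta=\delta_1(V)$ and $H=H^{1,2}$. Choose $a=a(d)$ with $2K\le aH$. By Lemma \ref{kac},
\[
w^P\le g:=\sum_{j\ge0}(Pa)^jH_V^j1 .
\]
Fix $z_0=(t_0,x_0)$ and let $\phi(t,x)=e^{-(|t-t_0|+|x-x_0|)/4}$. Since $|y|/4\le|y|^2/(8t)+t/8$, we have $\phi Hf\le C\tilde H(\phi f)$ for $f\ge0$, where $\tilde H=H^{1/2,4}$. Hence $\phi H_V^j1\le(C\tilde H_V)^j\phi$.

We have $\delta_{1/2}(V)\le\sqrt2\,\delta$, so Proposition \ref{formprop}(a) bounds the norm of $\tilde H_V$ on $L^2(V)$ by $C\delta$. Lemma \ref{growth}(a) gives $\|\phi\|^2_{L^2(V)}\le C\delta$. If $P\delta$ is small enough, then
\[
\|\phi g\|_{L^2(V)}\le\sum_{j\ge0}(CP\delta)^j\|\phi\|_{L^2(V)}\le C\delta^{1/2}.
\]
By the Cauchy--Schwarz inequality, $\int_{Q_1(z_0)}Vg\le C\delta$ for every $z_0$. As $g=1+PaH(Vg)$ and the kernel of $H$ is integrable, $g$ is locally integrable too.

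Finally, $w^{2d+2}\le g$. For $r\le1$, H\"older's inequality and Lemma \ref{growth}(a) give
\[
\int_{Q_r(z_0)}Vw\le(C\delta)^{\frac1{2d+2}}\big(C\delta r^{d+1}\big)^{1-\frac1{2d+2}}= C\delta r^{d+1/2}.
\]
Now apply Lemma \ref{growth}(b).
\end{proof}

\section{Existence and Uniqueness of Regular Solutions}

In this section and the next, $V:=|b|$. We first work under the following assumption.

\begin{assumption}\label{ass}
There are $\lambda>0$, $\vartheta<1$ and a Borel function $w\ge1$ such that $K^\lambda(Vw)\le\vartheta w$ and $R^\lambda(Vw)$ is bounded.
\end{assumption}

Fix $z=(s,x)$, and define a Borel measure by $\bar\nu(f):=\sum_{j\ge0}R(VK)^jf(z)$ for $f\ge0$. Here $VK$ is the map $f\mapsto V\cdot Kf$. Since $(VK)^j(Vw)\le\vartheta^jVw$, we have
\begin{equation}\label{nubar}
\bar\nu(Vw)\le(1-\vartheta)^{-1}R(Vw)(z)<\infty .
\end{equation}
As $K1$ is a finite constant, it follows that $\bar\nu$ is finite.

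\begin{proposition}\label{exist}
Under Assumption \ref{ass} there is a solution starting from $z$ such that $\E\int_s^\infty e^{-\lambda(t-s)}f(Z_t)dt\le\bar\nu(f)$ for all Borel $f\ge0$.
\end{proposition}
\begin{proof}
Let $(X^n,W^n)$ be a solution for the bounded drift $b_n=b\one_{\{V\le n\}}$, given by Girsanov's theorem. Let $\nu_n$ be its measure from Lemma \ref{ito}, with $\tau=\infty$. Iterating \eqref{ineq} gives
\[
\nu_n(f)\le\bar\nu(f)+\nu_n\big((nK)^kf\big).
\]
If $0\le f\le\one_{\{t\le T\}}$, then $\int|\nabla p_t|dy=Ct^{-1/2}$ yields
\[
(nK)^kf(t,\cdot)\le(Cn)^k(T-t)_+^{k/2}/\Gamma(1+k/2),
\]
and the last term above vanishes as $k\to\infty$. So $\nu_n\le\bar\nu$ for all $n$.

In particular $\sup_n\nu_n(V\one_{\{V>k\}})\to0$ as $k\to\infty$. On bounded time intervals the drift integrals are thus close in mean, uniformly in $n$, to $k$-Lipschitz paths. Hence $(X^n,W^n)$ is tight. Let $(X,W)$ be a limit in law. Then $W$ is a Brownian motion in the joint filtration. Testing with continuous functions shows that the measure $\nu$ of $X$ satisfies $\nu\le\bar\nu$.

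Given $\eps>0$, choose a bounded continuous $\tilde b$ with $\bar\nu(|b-\tilde b|)<\eps$. Then $\limsup_n\nu_n(|b_n-\tilde b|)\le\eps$, and in the limit
\[
\E\Big[1\wedge\sup_{s\le t\le T}\Big|X_t-x-W_t+W_s-\int_s^t\tilde b(Z_u)du\Big|\Big]\le e^{\lambda(T-s)}\eps .
\]
Since $\nu(|b-\tilde b|)<\eps$, we may replace $\tilde b$ by $b$ at the cost of a factor $2$. Letting $\eps\to0$ shows that $X$ is a solution.
\end{proof}

\begin{proposition}\label{uniq}
Under Assumption \ref{ass}, all solutions starting from $z$ that satisfy
\begin{equation}\label{reg}
\int_s^t(Vw)(Z_u)du<\infty\quad\text{a.s. for all }t\ge s
\end{equation}
have the same law.
\end{proposition}
\begin{proof}
Stop $X$ when the integral in \eqref{reg} reaches $n$. For the corresponding measure, $\nu(Vw)$ is finite, and \eqref{ineq} gives $\nu(Vw)\le R(Vw)(z)+\vartheta\nu(Vw)$. Letting $n\to\infty$, we find that $\nu(Vw)<\infty$ for $\tau=\infty$.

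Put $Bf=b\cdot\nabla Rf$. By \eqref{id}, $\nu(f)=Rf(z)+\nu(Bf)$ for bounded $f$. By truncation and dominated convergence, this extends to real Borel $f$ with $|f|\le CVw$. For bounded $f$ we have $|B^jf|\le C\vartheta^jVw$ for $j\ge1$. Iteration therefore gives
\[
\nu(f)=\sum_{j\ge0}RB^jf(z).
\]
The right-hand side is a Borel function of $z$ that depends only on $b$ and $f$. By continuity of the paths, it determines the law of each $X_t$. Condition \eqref{reg} is inherited by almost every conditional law given $\CF_t$. Successive conditioning thus determines all finite-dimensional distributions.
\end{proof}

We call a solution \emph{regular} if \eqref{reg} holds with $w=w_\lambda$ for some $\lambda$. Let $\delta_*:=\delta_*(2d+2)$.

\begin{theorem}\label{thmA}
If $\delta(|b|)<\delta_*$, then \eqref{sde} has a regular weak solution from every starting point, and its law is unique. Whenever $\delta_\lambda(|b|)\le\delta_*$, this solution satisfies
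\begin{equation}\label{apriori}
\E\int_s^\infty e^{-\lambda(t-s)}|b(t,X_t)|dt\le C_d\,\delta_\lambda(|b|)\lambda^{-1/2}.
\end{equation}
\end{theorem}
\begin{proof}
If $\delta_\lambda(V)\le\delta_*$, then Assumption \ref{ass} holds with $w=w_\lambda$ and $\vartheta=1/2$, by \eqref{weight} and Proposition \ref{gauge}. Proposition \ref{exist} and \eqref{nubar} give a regular solution satisfying \eqref{apriori}. Since $w_\lambda$ decreases in $\lambda$, any two regular solutions satisfy \eqref{reg} with one large $\lambda$. Proposition \ref{uniq} then applies.
\end{proof}

\begin{remark}
Some smallness is necessary, because the drift $-cx/|x|^2$ admits no solution from the origin for large $c$; see \cite{Ki}. The uniqueness class of \cite[Theorem 3(iv)]{Ki} is given by the bound $\E\int|bh|(Z_t)dt\le c\||b|^{1/p}h\|_{L^p}$ for $h\in C_c$. The function $w_\lambda$ is lower semicontinuous by Fatou's lemma. So, by Proposition \ref{gauge}, all solutions in that class are regular once $\delta(|b|)$ is small enough in terms of $d$ and $p$.
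\end{remark}

\section{Uniqueness among All Weak Solutions}

We now look for conditions under which every solution is regular. A Kato summand of the drift turns out to be harmless.

\begin{lemma}\label{reduce}
Let $\delta_\lambda(V)\le\delta_*$ and $w=w_\lambda$. Let $V=V_1+V_2$ with $V_i\ge0$ and $\|K^\lambda V_1\|_\infty<1$. Then a solution is regular if $\int_s^t(V_2w)(Z_u)du<\infty$ a.s.\ for all $t$.
\end{lemma}
\begin{proof}
Stop $X$ when $\int_s^t(V+V_2w)(Z_u)du$ reaches $n$. Put $g_j=K_{V_1}^j(w\wedge k)$, so that $g_j\le2^{-j}w$ and $g_j\le k\|KV_1\|_\infty^j$. By \eqref{ineq},
\[
\nu(V_1g_j)\le2^{-j}R(Vw)(z)+2^{-j-1}n+\nu(V_1g_{j+1}).
\]
Since $\nu(V_1)\le n$, we have $\nu(V_1g_j)\to0$. Summing over $j$ and letting $k\to\infty$ gives $\nu(V_1w)\le2R(Vw)(z)+n<\infty$. The stopping times tend to infinity with $n$.
\end{proof}

The next lemma is an elementary relative of the mixed-norm estimates in \cite{Kr}; see also \cite{Ga}.

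\begin{lemma}\label{mixed}
Let $0\le f\in L^{p,q}_\loc$ with $d/p+1/q<1$. Then $\int_s^tf(Z_u)du<\infty$ a.s.\ for every solution and every $t$.
\end{lemma}
\begin{proof}
We may assume that $f$ has compact support and that $p,q<\infty$. Put $p_0=p(1-1/q)\in(d,p)$ and $a(t)=\|f(t,\cdot)\|_p^q$, which is integrable. Then $f\le a+h$ with $h=f\one_{\{f>a\}}$. Moreover $\|h(t,\cdot)\|_{p_0}\le1$, because $h\le f^{p/p_0}a^{1-p/p_0}$ when $0<a<\infty$.

As $p_0>d$, H\"older's inequality shows that $Rh$ and $Kh$ are bounded. If we stop $X$ when $\int V(Z_u)du$ reaches $n$, then \eqref{ineq} gives $\nu(h)<\infty$.
\end{proof}

For the endpoint class $E_{d+1}$ we need two known results. The first is Krylov's estimate \cite[Lemma 4.1]{Kr1}. For any solution, any stopping time $\tau\ge s$ and any Borel $f\ge0$,
\begin{equation}\label{krylov}
\E\int_s^\tau f(Z_t)dt\le C_d\Big(\E(\tau-s)+\Big(\E\int_s^\tau V(Z_t)dt\Big)^2\Big)^{\frac d{2d+2}}\|f\|_{L^{d+1}} .
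\end{equation}
The second is the parabolic Gehring lemma \cite[Proposition 1.3]{GS}. Let $m_0>1$, and suppose that $0\le\rho\in L^{m_0}_\loc$ satisfies
\begin{equation}\label{rh}
\Big(\frac1{|Q_r|}\int_{Q_r(z_0)}\rho^{m_0}\Big)^{1/m_0}\le\frac{C}{|Q_{2r}|}\int_{Q_{2r}(z_0)}\rho
\end{equation}
for all $z_0$ and all $r\le r_0$. Then $\rho\in L^m_\loc$ for some $m=m(d,m_0,C)>m_0$. The way we combine them is due to Fabes and Stroock \cite{FS}; see also \cite[Chapter 2]{Kr}.

\begin{lemma}\label{endpoint}
There are $\eps\in(0,\delta_*]$ and $m>(d+1)/d$, depending only on $d$, with the following property. Let $V=V_1+V_2$ with $V_i\ge0$, and let
\[
\delta_\lambda(V)\le\eps,\qquad\|K^\lambda V_1\|_\infty\le1/2,\qquad\|V_2\|_{E_{d+1}}\le\eps .
\]
Then for every solution, the measure $\mu(f)=\E\int_s^\infty f(Z_t)dt$ has a density in $L^m_\loc$.
\end{lemma}
\begin{proof}
Let $r\le\lambda^{-1/2}$, $Q=Q_r(z_0)$ and $Q'=Q_{2r}(z_0)$. Consider first a solution starting in $\overline Q$, and let $\tau\le s+5r^2$ be the exit time of $Z$ from $Q'$. Let $\tau_n$ be the minimum of $\tau$ and the time at which $\int V(Z_u)du$ reaches $n$. Put $\Theta=\E\int_s^{\tau_n}V(Z_t)dt$.

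Define $\nu$ with $\tau_n$ and the discount rate $r^{-2}\ge\lambda$, so that $\Theta\le e^5\nu(V)$. By \eqref{ineq}, Proposition \ref{gauge} and \eqref{krylov},
\[
\nu(V_1)\le C\eps r+\tfrac12\nu(V),\qquad \nu(V_2)\le C(r+\Theta)^{\frac d{d+1}}\eps r^{\frac1{d+1}}\le C\eps(r+\Theta).
\]
Thus $\Theta\le C\eps(r+\Theta)$, and $\Theta\le r/8$ if $\eps$ is small. Letting $n\to\infty$ gives $\E\int_s^\tau V(Z_t)dt\le r/8$.

To leave $Q'$ within time $cr^2$, $c<1$, either the Brownian increment or the drift integral must reach $r/2$. For small $c=c(d)$, each of these events has probability at most $1/4$. Using \eqref{krylov} again, we obtain
\begin{equation}\label{exc}
\E(\tau-s)\ge\frac{cr^2}2,\qquad \E\int_s^\tau f(Z_t)dt\le Cr^{\frac d{d+1}}\|f\|_{L^{d+1}} .
\end{equation}

Now take any solution. Let $\sigma_1,\sigma_2,\dots$ be the successive entrance times of $Z$ into $\overline Q$, separated by exits from $Q'$. Apply \eqref{exc} conditionally at each $\sigma_i$. For $f\ge0$ vanishing outside $Q$, this gives
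\[
\mu(f)\le Cr^{\frac d{d+1}}\|f\|_{L^{d+1}}\sum_i\PP(\sigma_i<\infty)\le Cr^{-\frac{d+2}{d+1}}\|f\|_{L^{d+1}}\,\mu(Q').
\]
By duality, $\mu$ has a density satisfying \eqref{rh} with $m_0=(d+1)/d$ and $C=C(d)$. Gehring's lemma finishes the proof.
\end{proof}

\begin{theorem}\label{thmB}
Equation \eqref{sde} is well-posed in each of the following cases. In \textup{(ii)} and \textup{(iii)} we assume that $|b|\le V_1+V_2$ with $V_i\ge0$ and $\kappa(V_1)<1/2$.
\begin{enumerate}
\item[(i)] $\kappa(|b|)<1$.
\item[(ii)] $\delta(|b|)$ and $\|V_2\|_{E_{d+1}}$ are smaller than a constant $\eps(d)>0$.
\item[(iii)] $V_2\in L^{p,q}_\loc$ with $d/p+1/q<1$, and $\delta(|b|)$ is smaller than a constant $\eps(d,p,q)>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (i), Lemma \ref{growth} shows that Assumption \ref{ass} holds with $w=1$. Then \eqref{reg} is just \eqref{int}, and Propositions \ref{exist} and \ref{uniq} apply.

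In the other cases, decrease $V_1$ and $V_2$ so that $V=V_1+V_2$, and take $\lambda$ large. By Theorem \ref{thmA} and Lemma \ref{reduce}, it suffices to show that $V_2w_\lambda$ is locally integrable along every solution. By Proposition \ref{gauge}, we have $w_\lambda\in L^P_\loc$ for a prescribed $P$ if the constant $\eps$ is small enough.

In case (ii), choose $P$ with $1/(d+1)+1/m+1/P\le1$, and use Lemma \ref{endpoint} and H\"older's inequality. In case (iii), choose $P$ with $d/p+1/q+(d+1)/P<1$, and apply Lemma \ref{mixed} to $V_2w_\lambda$.
\end{proof}

Examples \ref{exkato} and \ref{exmorrey} now give the following.

\begin{cor}\label{corB}
Let $b=b_1+b_2$ with $|b_1|\in\FK^\alpha$, $\alpha<1/2$. Suppose that $\|b_2\|_{E_{d+1}}$ is smaller than a constant depending only on $d$, or that $b_2\in L^{p,q}$ with $d/p+2/q=1$ and $q<\infty$. Then \eqref{sde} is well-posed.
\end{cor}

\section{Failure of Uniqueness}

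We let a control push the process, and then transfer the work of the control to the drift. To do so, a push along a segment is interrupted by many short stops. During each stop, a small drift does a fixed fraction of the work. This drift sits far ahead, in the Gaussian tail. There the kernel of $\FK^{1/2}$, which lacks the factor $|y|/\sqrt t$ of $|\nabla p_t|$, hardly registers it.

Fix $\beta\in[1,d+1)$. Let $\CV:=C_c^\infty((0,1)\times\R^d;\R^d)$ and
\[
Uv(s,x):=\int_0^\infty\int_{\R^d}t^{-1/2}p_t(y)\,|v(s+t,x+y)|\,dydt .
\]
Then $N_h^{1/2,+}(|v|)\le C\|Uv\|_\infty$ for all $h$. The kernel of $U$ is at most $C(t^{1/2}+|y|)^{-d-1}$. For $v\in\CV$, the function $Uv$ is bounded and uniformly continuous.

We work on Wiener space with its completed filtration, and $e_1$ is the first unit vector. A \emph{path} is a process of the form
\[
X_t=W_t+\int_0^ta_udu+\sum_{t_i\le t}J_i,\quad 0\le t\le1,\qquad\text{with}\quad X_1=W_1+e_1 .
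\]
Here $a$ is progressively measurable with $\E\int_0^1|a_t|dt<\infty$. The $t_i\in(0,1)$ are finitely many deterministic times, and each $J_i$ is integrable and $\CF_{t_i}$-measurable. We write $\|X\|_1:=\E\int_0^1|X_t|dt$. The \emph{defect} of a continuous path for a drift $b$ is
\[
D(X,b):=\E\int_0^1|a_t-b(Z_t)|dt .
\]

\begin{proposition}\label{step}
Let $b\in\CV$ and $D,\eps,\gamma>0$, and let $X^0$ be a continuous path with $D(X^0,b)\le D$. Then there are $v\in\CV$ and a continuous path $X$ such that
\begin{equation}\label{adm}
\sup_t\|v(t,\cdot)\|_{L^d}<\eps,\quad\|v\|_{E_\beta}<\eps,\quad\|Uv\|_\infty<2\eps,\quad\|X-X^0\|_1<\gamma,
\end{equation}
and such that $D(X,b+v)\le D/2$ and $\E\int_0^1|v(Z_t)|dt\le8D$.
\end{proposition}

The data $b,X^0,D,\eps,\gamma$ are fixed until this proposition is proved. A pair $(X,v)$, with $X$ a path and $v\in\CV$, is \emph{admissible} if \eqref{adm} holds. Put
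\[
L:=8/\eps,\qquad\Phi_v:=1+L\,Uv,\qquad G_v:=\{Uv<\eps\}.
\]
For admissible pairs, $1\le\Phi_v\le17$. The \emph{cost} of such a pair is
\[
F(X,v):=\E\int_0^1\Big(\Phi_v(Z_t)\,|a_t-(b+v)(Z_t)|+\frac14|v(Z_t)|\Big)dt+\sum_i\E\int_{[X_{t_i-},X_{t_i}]}\Phi_v(t_i,\cdot).
\]
Integrals over segments are taken with respect to length. We first design a single stop.

\begin{lemma}\label{block}
There are $v^0\in\CV$, $M\ge1$ and $\eta>0$, depending only on $d,\beta,\eps$, with the following properties.

\textup{(a)} The fields $v^{(n)}(t,y):=\sum_{j=0}^{n-1}v^0(t-j,y-jMe_1)$ satisfy $\|v^{(n)}(t,\cdot)\|_{L^d}\le\eps/2$ and $Uv^{(n)}\le\eps/2$. Moreover, for all $z$ and $R>0$,
\[
R\Big(\frac1{|Q_R|}\int_{Q_R(z)}|v^{(n)}|^\beta\Big)^{1/\beta}\le\frac\eps2\min\{1,R^{-(d+1-\beta)/\beta}\}.
\]

\textup{(b)} Let $dY_t=dW_t+v^0(t,Y_t)dt$, $Y_0=0$. Put $m:=\E\int_0^1|v^0(t,Y_t)|dt$, $\bar M:=\E|Me_1-Y_1|$ and $u(y):=\sum_{i\ge0}Uv^0(-i,y-iMe_1)$. Then
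\begin{equation}\label{gain}
\bar M+L\,\E\int_{[Y_1-Me_1,0]}u+\frac m4\le(1-\eta)M .
\end{equation}
\end{lemma}
\begin{proof}
Fix a nonzero $\psi\ge0$ in $C_c^\infty((0,1)\times\{y_1>8L\})$, and let $v^0=\theta\psi e_1$. Constants below may depend on $\psi$, but not on $\theta\in(0,1)$, $M\ge1$ or $n$. We have
\begin{equation}\label{decay}
Uv^0(s,x)\le C\theta(1+|x|)^{-d-1}.
\end{equation}
Summing this gives $Uv^{(n)}\le C\theta$ and $u\le C\theta$. The summands of $v^{(n)}$ live on disjoint time intervals, and at most $CR$ of them meet a cylinder of radius $R\ge1$. Hence (a) holds for small $\theta$ and all $M\ge1$.

Let $m_0=\iint|v^0(t,y)|p_t(y)dydt$. Since $|Y-W|\le C\theta$ on $[0,1]$, we have $m=m_0+O(\theta^2)$. Fix $\theta$ so small that (a) holds and $m\ge m_0/2$. We now let $M\to\infty$.

The inequality $|y|\le(|y|^2+M^2)/(2M)$ and the identity $\E Y_1=me_1$ give
\[
\bar M\le M-m+\E|Y_1|^2/(2M).
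\]

Next we estimate the line integral. On the support of $\psi$ we have $p_t(y+le_1)\le p_t(y)e^{-8Ll/t}$ for $l\ge0$, and $t<1$. Therefore
\[
\mathcal I:=\int_0^\infty Uv^0(0,-le_1)dl\le\frac{m_0}{8L}\le\frac m{4L}.
\]
The direction of the segment $[Y_1-Me_1,0]$ tends to $e_1$. By \eqref{decay} and dominated convergence, the term $i=0$ of $u$ contributes at most $\mathcal I+o(1)$ to the expected line integral.

If $|Y_1|\le M$, the segment has length at most $2M$ and lies in $\{y_1\le0\}$. There the terms $i\ge1$ sum to at most $CM^{-2}$. The event $|Y_1|>M$ contributes at most $C\,\E[|Y_1|;|Y_1|>M]=o(1)$.

Altogether, the left-hand side of \eqref{gain} is at most $M-m/2+o(1)$. Take $M$ large and $\eta=m/(4M)$.
\end{proof}

Let $(X,v)$ be admissible. We call the jump of $X$ at time $s$ \emph{elementary} if there are deterministic points $x\ne y$ and an event $A\in\CF_s$ such that
\[
X_s-X_{s-}=(y-x)\one_A,\qquad\{s\}\times[x,y]\subset G_v,
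\]
and
\begin{equation}\label{elem}
\E\Big[\one_A\Big(34|X_{s-}-x|+\int_{[x,y]}\Phi_v(s,\cdot)-\int_{[X_{s-},X_s]}\Phi_v(s,\cdot)\Big)\Big]<\frac\eta2|y-x|\PP(A).
\end{equation}
Its \emph{size} is $|y-x|\PP(A)$.

\begin{lemma}\label{replace}
If an admissible pair $(X,v)$ has elementary jumps at distinct times, of total size $S$, then there is an admissible pair of cost at most $F(X,v)-\eta S/2$.
\end{lemma}
\begin{proof}
By induction, it suffices to treat one jump $(s,A,x,y)$ in such a way that the others stay elementary.

\emph{Construction.} Let $\ell=|y-x|$, and let $O$ be an orthogonal matrix with $Oe_1=(y-x)/\ell$. For large $n$ put
\[
r=\frac{\ell}{nM},\qquad s_j=s+jr^2,\qquad x_j=x+\frac jn(y-x),\qquad I_n=[s,s_n],
\]
and
\[
v_n(t,y')=r^{-1}O\,v^{(n)}\big(r^{-2}(t-s),\,r^{-1}O^{-1}(y'-x)\big).
\]
Let $I_n'$ be the interval with the same centre as $I_n$ and twice its length. Since $nr^2\to0$, we may assume that $I_n'\subset(0,1)$ and that it contains no other jump time of $X$. Choose a smooth $\chi_n:\R\to[0,1]$ that vanishes on $I_n$ and equals $1$ outside $I_n'$. Set $v'=\chi_n(t)v+v_n$.

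Let $X'=X$ except on $[s,s_n)\times A$. There, on each interval $[s_j,s_{j+1})$, let $X'$ solve
\[
dX'_t=dW_t+v_n(t,X'_t)dt,\qquad X'_{s_j}=x_j .
\]
These pieces are rescaled and rotated copies of $Y$, independent of $\CF_s$. Then $X'$ is a path, and $\|X'-X\|_1\to0$ as $n\to\infty$.

\emph{Admissibility.} The three norms of $v$ in \eqref{adm} are invariant under the scaling used to define $v_n$. The fields $\chi_nv$ and $v_n$ live at different times, so the $L^d$ bound holds.

On cylinders of radius at least $\sqrt r$, the contribution of $v_n$ to the Morrey norm tends to $0$ by Lemma \ref{block}(a), because $\beta<d+1$. On smaller cylinders, $v$ contributes at most $\sqrt r\|v\|_\infty$. Hence
\[
\limsup_n\|v'\|_{E_\beta}\le\max\{\|v\|_{E_\beta},\eps/2\}<\eps .
\]

The supports of $v_n$ shrink to $\Sigma=\{s\}\times[x,y]$, and $\|v_n\|_{L^1}=Cnr^{d+1}\to0$. So $Uv_n\to0$ uniformly outside each neighbourhood of $\Sigma$. Near $\Sigma$ we have $Uv<\eps$ and $Uv_n\le\eps/2$. Since $Uv'\le Uv+Uv_n$, it follows that $\|Uv'\|_\infty<2\eps$ for large $n$.

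Also $U((1-\chi_n)v)\to0$ uniformly. Hence $\Phi_{v'}(t,\cdot)\to\Phi_v(t,\cdot)$ uniformly for each $t\ne s$, and the other jumps stay elementary for large $n$.

\emph{The cost where $X'=X$.} On $[s_j,s_{j+1}]$, the field $v_n$ is bounded by $C/r$ and supported in $B(x_j,Cr)$. The points $x_j$ are $Mr$ apart. Counting those that are close to the set $X(I_n)$ gives
\[
\int_0^1|v_n(t,X_t)|dt\le C\min\{\ell,\ r+\operatorname{diam}X(I_n)\}.
\]
The expectation of this tends to $0$, by right-continuity of $X$. Also $\E\int_0^1|(1-\chi_n)v|(Z_t)dt\to0$. By dominated convergence, the cost incurred outside $I_n\times A$ is at most
\begin{equation}\label{outside}
F(X,v)-\E\Big[\one_A\int_{[X_{s-},X_s]}\Phi_v(s,\cdot)\Big]+o(1).
\end{equation}

\emph{The cost on $I_n\times A$.} The first term of the time integral is at most $17\|b\|_\infty nr^2=o(1)$. The second term equals $\PP(A)\,nr\,m/4$. The jumps at $s_0$ and $s_n$ together cost at most $34\,\E[\one_A|X_{s-}-x|]+o(1)$, because $X_s-y=X_{s-}-x$ on $A$.

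For the jumps at $s_1,\dots,s_{n-1}$ we use $\Phi_{v'}\le\Phi_v+L\,Uv_n$. The operator $U$ sees only later times, so $Uv_n(s_j,x_j+rOy')\le u(y')$. Thus $L\,Uv_n$ contributes at most
\[
\PP(A)\,nr\,L\,\E\int_{[Y_1-Me_1,0]}u .
\]
By uniform continuity, the jump at $s_j$ has expected $\Phi_v$-length $\PP(A)\,r\bar M(\Phi_v(s,x_j)+o(1))$, uniformly in $j$. These terms form a Riemann sum, which tends to $\PP(A)(\bar M/M)\int_{[x,y]}\Phi_v(s,\cdot)$.

Now use $nr=\ell/M$, \eqref{gain}, $\bar M\le M$ and $\Phi_v\ge1$. The total cost on $I_n\times A$ is at most
\[
\PP(A)\Big(\int_{[x,y]}\Phi_v(s,\cdot)-\eta\ell\Big)+34\,\E[\one_A|X_{s-}-x|]+o(1).
\]
Adding \eqref{outside} and using \eqref{elem}, we get $F(X',v')<F(X,v)-\eta\ell\PP(A)/2$ for large $n$.
\end{proof}

The following approximation lemma is proved in the appendix.

\begin{lemma}\label{approx}
Let $(X,v)$ be admissible and $\eps'>0$.

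\textup{(a)} There is a continuous path $X'$ such that $(X',v)$ is admissible and $F(X',v)\le F(X,v)+\eps'$.

\textup{(b)} Let $X$ be continuous, and put
\[
D_G:=\E\int_0^1\one_{G_v}(Z_t)\,|a_t-(b+v)(Z_t)|dt .
\]
Then there is an admissible pair $(X',v)$ with $F(X',v)\le F(X,v)+\eps'$ that has elementary jumps at distinct times, of total size at least $D_G-\eps'$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{step}]
Let $F_*$ be the infimum of the cost over admissible pairs. Then $0\le F_*\le F(X^0,0)\le D$. Fix $\eps'>0$ with $\eps'(1+4/\eta)\le D/4$. By Lemma \ref{approx}(a), there is an admissible pair $(X,v)$ with $X$ continuous and $F(X,v)<F_*+\eps'\le2D$. In particular $\E\int_0^1|v(Z_t)|dt\le8D$.

Lemmas \ref{approx}(b) and \ref{replace} give
\[
F_*\le F_*+2\eps'-\frac\eta2(D_G-\eps'),
\]
so $D_G\le D/4$. Outside $G_v$ we have $\Phi_v\ge9$, so the rest of the defect is at most $2D/9$. Hence $D(X,b+v)\le D/2$.
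\end{proof}

\begin{theorem}\label{thmC}
Let $1\le\beta<d+1$ and $\eps>0$. There is a drift $b\in C(\R;L^d(\R^d))$, vanishing for $t\notin(0,1)$, with $|b|\in\FK^{1/2}$ and
\[
\sup_t\|b(t,\cdot)\|_{L^d}\le\eps,\qquad\|b\|_{E_\beta}\le\eps,\qquad\|Ub\|_\infty\le2\eps,
\]
such that \eqref{sde} has two solutions with different laws starting from $(0,0)$. One of them is regular. The other is adapted to $W$ and satisfies $X_1=W_1+e_1$.
\end{theorem}
\begin{proof}
We may assume that $\eps$ is small. Start with $b_0=0$ and $X^0_t=W_t+te_1$, whose defect is $1$. For $k\ge1$, apply Proposition \ref{step} to $b_{k-1}$ and $X^{k-1}$, with the parameters
\[
D=2^{1-k},\qquad 2^{-k}\eps,\qquad \gamma=2^{-k}\Big(1+\sum_{j<k}\operatorname{Lip}(v_j)\Big)^{-1}.
\]
We obtain $v_k\in\CV$, $b_k=b_{k-1}+v_k$ and continuous paths $X^k$. By the choice of $\gamma$, they satisfy
\begin{equation}\label{sum}
D(X^k,b_k)\le2^{-k},\qquad\E\int_0^1|v_j(Z^k_t)|dt\le17\cdot2^{-j}\quad(j\le k).
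\end{equation}

Let $b=\sum_jv_j$ where the series converges absolutely, and $b=0$ elsewhere. The series converges in each of the three norms. This gives the stated bounds and the continuity in $L^d$. It also gives $|b|\in\FK^{1/2}$, since the partial sums are bounded.

The paths $X^k$ converge in $L^1(dt\otimes\PP)$ to a progressively measurable process $X$. For each $j$, we have $v_j(Z^k)\to v_j(Z)$ in the same space. By \eqref{sum}, $\sum_j|v_j(Z)|$ is integrable and $b_k(Z^k)\to b(Z)$ in $L^1(dt\otimes\PP)$. As the defects tend to $0$,
\[
\E\sup_{t\le1}\Big|X^k_t-W_t-\int_0^tb(Z_u)du\Big|\to0 .
\]
So $X$ agrees $dt\otimes\PP$-a.e.\ with a continuous adapted process that solves \eqref{sde} on $[0,1]$ and has $X_1=W_1+e_1$. After time $1$ we continue it with the increments of $W$. This solution has $\E X_1=e_1$.

On the other hand, Proposition \ref{formprop}(b) with $c=1$ gives $\delta_1(|b|)\le C\eps$. For small $\eps$, Theorem \ref{thmA} provides a regular solution $\tilde X$, and \eqref{apriori} shows that $|\E\tilde X_1|\le C\eps<1$. The two laws are different.
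\end{proof}

The classes $\FK^\alpha$ increase with $\alpha$. Combining Corollary \ref{corB} with Theorem \ref{thmC}, we arrive at the exact ranges.

\begin{cor}\label{corC}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] Equation \eqref{sde} is well-posed for all $b$ with $|b|\in\FK^\alpha$ if and only if $\alpha<1/2$.
\item[(b)] Let $1\le\beta\le d+2$. It is well-posed for all $b$ of sufficiently small $E_\beta$-norm if and only if $\beta\ge d+1$.
\item[(c)] Let $d/p+2/q=1$. It is well-posed for all $b\in L^{p,q}$ if and only if $q<\infty$. For $q=\infty$, uniqueness in law fails even for arbitrarily small $b\in C(\R;L^d)$.
\end{enumerate}
\end{cor}

\section*{Appendix: Additional Proofs}

\begin{proof}[Proof of Lemma \ref{approx}]
Write $\Phi=\Phi_v$ and $G=G_v$.

(a) Replace each jump $J_i$ by the additional drift $J_i/h$ on $[t_i,t_i+h]$. For small $h$, the new path $X'$ is continuous and equals $X$ outside these intervals. As $h\to0$, we have $\|X'-X\|_1\to0$ and $X'_{t_i+uh}\to X_{t_i-}+uJ_i$ for $u\in[0,1]$. The cost on the $i$-th interval is at most
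\[
\E\Big[|J_i|\int_0^1\Phi(t_i+uh,X'_{t_i+uh})du\Big]+o(1).
\]
By dominated convergence, this tends to the cost of the jump.

(b) Put $c_t=a_t-(b+v)(Z_t)$ and $\tilde c_t=\one_G(Z_t)c_t$, and fix $\eps''>0$. Choose an adapted step process $c^*$ on a dyadic partition, taking finitely many values, with $\E\int_0^1|\tilde c-c^*|dt<\eps''$.

Refine the partition to $t_k=kh$. On $(t_k,t_{k+1}]$, let $c^h=c^*$ if $|X_{t_k}|\le1/h$ and the Euclidean distance from $Z_{t_k}$ to $G^c$ exceeds $\sqrt h$. Otherwise let $c^h=0$. Since $G$ is open, $c^h_t\to c^*_t$ as $h\to0$ whenever $Z_t\in G$. At the remaining points, $\tilde c=0$ and $|c^h|\le|c^*|$. Hence, for small $h$,
\[
\E\int_0^1|\tilde c-c^h|dt<\eps'' .
\]

Let $\xi_k$ be the value of $c^h$ on $(t_k,t_{k+1}]$. Up to a null set, split $\{\xi_k\ne0\}$ into finitely many events $A\in\CF_{t_k}$ of positive probability. We require that, on each $A$, the vector $\xi_k$ is a constant $\xi$, and $X_{t_k}$ is within distance $h'$ of a point $x$ with $\operatorname{dist}((t_k,x),G^c)>\sqrt h$. Put $y=x+h\xi$, and assign distinct times $s\in(t_k,t_{k+1})$ to these events.

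Define $X'$ by subtracting $\int_0^tc^h_udu$ from $X$ and adding, for each event $A$, the jump $h\xi\one_A$ at its time $s$. Then $X'=X$ at all the times $t_k$, and $|X'-X|\le2h\|c^*\|_\infty$. For small $h$, the pair $(X',v)$ is admissible and $\{s\}\times[x,y]\subset G$.

Keep $h$ fixed. By uniform continuity of $\Phi$, we can take $h'$ so small that \eqref{elem} holds with $s$, $X_{s-}$, $X_s$ replaced by $t_k$, $X_{t_k}$, $X_{t_k}+h\xi$. By dominated convergence, \eqref{elem} then holds for $X'$ once the times $s$ are close enough to $t_k$. So all jumps are elementary. Their total size is $\E\int_0^1|c^h|dt\ge D_G-\eps''$.

It remains to compare the costs. The fields $b$ and $v$ are Lipschitz, $\Phi$ is uniformly continuous, and $Z$ is continuous. So, as $h\to0$ and uniformly in the other choices,
\[
F(X',v)\le\E\int_0^1\Big(\Phi(Z_t)\big(|c_t-c^h_t|+|c^h_t|\big)+\frac14|v(Z_t)|\Big)dt+o(1).
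\]
Since $|c-c^h|+|c^h|\le|c|+2|\tilde c-c^h|$, we get $F(X',v)\le F(X,v)+34\eps''+o(1)$. Take $\eps''=\eps'/35$ and $h$ small.
\end{proof}

\end{document}
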